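\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\up{\upsilon}
\def\la{\lambda}
\def\al{\alpha}
\def\om{\omega}
\def\hla{\widehat\lambda}
\def\Ui{\mathbf U^\imath(n)}
\def\Ugl{\mathbf U(\mathfrak{gl}_N)}
\def\wK{\widetilde K}
\def\sH{\mathcal H}
\def\sS{\mathcal S}
\def\sT{\mathcal T}
\def\sZ{\mathcal Z}
\def\fA{\mathfrak A}
\def\fm{\mathfrak m}
\def\ba{\mathbf a}
\def\be{\mathbf e}
\def\bi{\mathbf i}
\def\bj{\mathbf j}
\def\bk{\mathbf k}
\def\bz{\mathbf 0}
\DeclareMathOperator{\ro}{ro}
\DeclareMathOperator{\co}{co}
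\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[The BLM realisation of $\Ui$]
{A short proof of the BLM realisation of the $i$-quantum group $\Ui$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du and Wu realised the $i$-quantum group $\Ui$ inside the direct product of
the $q$-Schur algebras of type $C$, with two explicit bases and explicit
multiplication formulas. This paper gives a short proof of their theorem. We
observe that a standard basis element of the $q$-Schur algebra sends a
generator of the tensor space to a product of symmetric tensors, and read off
one multiplication formula for all Chevalley generators from the coproduct.
The top degree part of this formula gives a triangular relation, hence the
image and the bases, and a comparison of ranks gives injectivity. The only
results assumed are the PBW theorem in type $A$ and elementary facts on Hecke
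algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Following the construction of quantum $\mathfrak{gl}_n$ by Beilinson, Lusztig
and MacPherson \cite{BLM}, Du and Wu \cite[Thms.~7.2, 7.3]{DW} identified the
$i$-quantum group $\Ui$ with the span of certain elements $A(\bj)$ in the
direct product of the $q$-Schur algebras of type $C$, and described its regular
representation on these elements. Their proof takes the geometric
multiplication formulas of \cite{BKLW}, including those for divided powers, and
transfers them from type $B$ to type $C$. No formula is available there for the
higher analogues of the exceptional generator $t$. So the triangular relation
needs an analysis of ``twin products'' in type $B$, followed by several leading
term estimates. Injectivity rests on two further theorems: the algebra $\Ui$
embeds in quantum $\mathfrak{gl}_{2n}$, and the latter acts faithfully on the
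sum of all tensor spaces.

Two observations make these steps unnecessary. First, the parabolic subgroups
defining the $q$-Schur algebra of type $C$ all lie in the symmetric group. As a
result, a basis element $[M]$ sends a generator of the tensor space to a
product of $n$ symmetric tensors, one for each column in the left half of $M$.
The coproduct then gives a single multiplication formula covering $e_i$, $f_i$
and $t$. Second, the triangular relation is only needed in top degree for the
filtration by word length. There $t$ behaves like any other generator, and the
relation is an elementary statement about moving counters down the columns of a
matrix. The same filtration reduces injectivity to a comparison of ranks.

Several ingredients come from earlier work. Du and Zhou \cite{DZ} built the
regular representation of quantum $\mathfrak{gl}_{m|n}$ from tensor products of
symmetric algebras, and \cite[Rem.~7.4]{DW} asks for a similar construction for
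$\Ui$. In a study of Howe duality, Q.~Wang \cite{Wa} lets the $i$-quantum
groups of type AIII act on such tensor products, and identifies the result with
the bimodules of Luo and Xu \cite{LX} by comparing action formulas. Thus the
module underlying \S4 is not new. The difference is that we make the
identification directly from the definition of $[M]$, so the formulas in the
$q$-Schur algebra are a consequence and not an input. Another algebraic
derivation of such formulas, by double coset calculations, is due to Lai and
Luo \cite{LL}. The homomorphism in Lemma~\ref{iota} and its commutation with
the Hecke algebra are due to Letzter \cite{Le}, Jimbo \cite{Ji} and Bao--Wang
\cite{BW}; we include the verifications. The summation over diagonals, the
monomials and the partial order come from \cite{BLM,BKLW,DW}, and the
filtration by word length is a standard tool of Letzter \cite{Le} and Kolb
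\cite{Ko}.

The sections are arranged as follows. In \S2, we write the relations of $\Ui$
uniformly and let it act on tensor spaces. In \S3, we express the basis of the
$q$-Schur algebra by symmetric tensors (Lemma~\ref{columns}). The
multiplication formulas are derived in \S4 and the triangular relation in \S5.
The theorem of Du and Wu is proved in \S6 (Theorem~\ref{main}), where we also
recover its application to the quantum hyperalgebra.

\smallskip\noindent
{\bf Some notations.} The ground field is $\Q(\up)$. Let
$[1,a]=\{1,\dots,a\}$, $[1,a)=\{1,\dots,a-1\}$,
$[m]=(\up^m-\up^{-m})/(\up-\up^{-1})$ and $x^{(m)}=x^m/([1][2]\cdots[m])$. Fix
$n\ge1$ and put $N=2n$ and $\bar a=N+1-a$. Let $\be_1,\dots,\be_N$ be the
standard basis of $\Z^N$, with the usual dot product, and put
\[
\al_h=\be_h-\be_{h+1},\qquad \be^\theta_a=\be_a+\be_{\bar a},\qquad
\hla=(\la_1,\dots,\la_n,\la_n,\dots,\la_1)\quad(\la\in\N^n).
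\]
We regard $\Z^n$ as a subset of $\Z^N$ by appending zeros. Let $\Xi$ be the set
of $N\times N$ matrices $M=(m_{i,j})$ over $\N$ with
$m_{i,j}=m_{\bar i,\bar j}$, and let $\ro(M)$ and $\co(M)$ be the vectors of
row and column sums. The subset $\Xi^0$ consists of the matrices with zero
diagonal. These are freely determined by their entries below the diagonal. We
write $O$ for the zero matrix and $E^\theta_{i,j}=E_{i,j}+E_{\bar i,\bar j}$,
where the $E_{i,j}$ are matrix units. A symbol indexed by a matrix with a
negative entry is zero.

\section{The $i$-quantum group $\Ui$ and its action on tensor spaces}

The usual generators of $\Ui$ are $e_i,f_i$ for $i\in[1,n)$, $t$, and
$d_a^{\pm1}$ for $a\in[1,n]$. We set
\[
b_i=f_i,\qquad b_n=t,\qquad b_{N-i}=e_i,\qquad d_{\bar a}=d_a.
\]
In this notation, \cite[Def.~2.1]{DW} reads as follows.

\begin{defi}
The algebra $\Ui$ is generated by commuting invertible elements
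$d_a=d_{\bar a}$, $a\in[1,N]$, and elements $b_h$, $h\in[1,N)$, subject to
\begin{align}
d_ab_hd_a^{-1}&=\up^{-\be_a^\theta\cdot\al_h}b_h,\tag{R1}\\
b_hb_l-b_lb_h&=\delta_{h+l,N}\,
\frac{d_ld_{l+1}^{-1}-d_l^{-1}d_{l+1}}{\up-\up^{-1}}
&&\text{if }|h-l|>1,\tag{R2}\\
b_h^2b_l-[2]b_hb_lb_h+b_lb_h^2&=\delta_{h,n}\,b_l
&&\text{if }|h-l|=1.\tag{R3}
\end{align}
\end{defi}

By the \emph{Serre relations} we mean (R2) and (R3) with right hand sides $0$.
The quantum group $\Ugl$ is generated by commuting invertible elements $K_a$
and two families $E_h$ and $F_h$, each satisfying the Serre relations, with
\[
K_aE_hK_a^{-1}=\up^{\be_a\cdot\al_h}E_h,\quad
K_aF_hK_a^{-1}=\up^{-\be_a\cdot\al_h}F_h,\quad
E_hF_l-F_lE_h=\delta_{h,l}\frac{\wK_h-\wK_h^{-1}}{\up-\up^{-1}},
\]
where $\wK_h=K_hK_{h+1}^{-1}$. Its coproduct is
\begin{equation}\label{Delta}
\Delta E_h=1\otimes E_h+E_h\otimes\wK_h,\quad
\Delta F_h=F_h\otimes1+\wK_h^{-1}\otimes F_h,\quad
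\Delta K_a=K_a\otimes K_a.
\end{equation}
Put
\[
G_h=\up^{-\delta_{h,n}}E_{N-h}\wK_h^{-1},\qquad Z=\wK_n^{-1},\qquad
B_h=F_h+G_h+\delta_{h,n}Z.
\]

\begin{lemm}\label{iota}
There is an algebra homomorphism $\iota:\Ui\to\Ugl$ with $\iota(b_h)=B_h$ and
$\iota(d_a)=K_aK_{\bar a}$.
\end{lemm}

\begin{proof}
Relation (R1) is clear. Since $\al_h\cdot\al_{N-l}$ is symmetric in $h$ and
$l$, moving all $\wK^{-1}$ to the right in a product of $G$'s gives a power of
$\up$ independent of the order of the factors. So the $G_h$ satisfy the Serre
relations. We also have $ZF_l=\up^{\al_n\cdot\al_l}F_lZ$,
$ZG_l=\up^{-\al_n\cdot\al_l}G_lZ$, and
\[
G_hF_l-\up^{\al_h\cdot\al_l}F_lG_h=\delta_{h+l,N}\,Q_h,\qquad\text{where }
Q_h=\up^{\delta_{h,n}}\frac{\wK_{N-h}-\wK_{N-h}^{-1}}{\up-\up^{-1}}\wK_h^{-1}.
\]
For $|h-l|>1$ this gives $B_hB_l-B_lB_h=\delta_{h+l,N}(Q_h-Q_l)$. This is (R2),
because $\iota(d_ld_{l+1}^{-1})=\wK_l\wK_{N-l}^{-1}$.

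Let $|h-l|=1$, so that $h+l\ne N$. Write $[x,y]_c=xy-cyx$. The left hand side
of (R3) becomes $S(B_l)$, where
$S(y)=[B_h,[B_h,y]_{\up^{-1}}]_\up=[B_h,[B_h,y]_\up]_{\up^{-1}}$ is linear in
$y$. The relations above, with $Q_n=(1-Z^2)/(1-\up^{-2})$, give
\begin{align*}
S(F_l)&=[B_h,[F_h,F_l]_{\up^{-1}}]_\up=[G_h,[F_h,F_l]_{\up^{-1}}]_\up
=\delta_{h,n}[Q_n,F_l]_{\up^{-2}}=\delta_{h,n}F_l,\\
S(G_l)&=[B_h,[G_h,G_l]_\up]_{\up^{-1}}=[F_h,[G_h,G_l]_\up]_{\up^{-1}}
=\delta_{h,n}[G_l,Q_n]_{\up^{-2}}=\delta_{h,n}G_l.
\end{align*}
If $l=n$, then also $S(Z)=(1-\up^{-2})[B_h,F_hZ]_\up=0$. Adding these proves
(R3).
\end{proof}

Let $\Omega$ be the natural $\Ugl$-module. It has a basis $\om_1,\dots,\om_N$
with $E_h\om_i=\delta_{i,h+1}\om_h$, $F_h\om_i=\delta_{i,h}\om_{h+1}$ and
$K_a\om_i=\up^{\delta_{a,i}}\om_i$. Through $\iota$ and $\Delta$, the algebra
$\Ui$ acts on every $\Omega^{\otimes r}$, $r\geq0$.

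For a word $\bk=(k_1,\dots,k_m)$ in the letters $1,\dots,N$, put
$\om_\bk=\om_{k_1}\otimes\cdots\otimes\om_{k_m}$, and let $c(\bk)$ be the
number of pairs $s<s'$ with $k_s<k_{s'}$. The word has \emph{content}
$\ba=(a_1,\dots,a_N)$ if each $i$ occurs $a_i$ times. Define the
\emph{symmetric tensor}
\[
\om^{(\ba)}=\sum_{\bk\text{ of content }\ba}\up^{-c(\bk)}\om_\bk,
\]
which is $0$ if some $a_i<0$. These tensors span the familiar quantum symmetric
powers; cf.\ \cite[5A.6]{Ja}.

\begin{lemm}\label{sym}
We have $K_i\om^{(\ba)}=\up^{a_i}\om^{(\ba)}$ and
\[
F_h\om^{(\ba)}=[a_{h+1}+1]\,\om^{(\ba-\al_h)},\qquad
E_h\om^{(\ba)}=[a_h+1]\,\om^{(\ba+\al_h)}.
\]
\end{lemm}

\begin{proof}
The first formula is clear. Let $\bk'$ arise from $\bk$ by changing one letter
$h$ to $h+1$, and let $L_i$ and $R_i$ count the letters $i$ to the left and to
the right of this position. Then $c(\bk)-c(\bk')=R_{h+1}-L_h$. So, by
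\eqref{Delta}, in the basis $\{\up^{-c(\bk)}\om_\bk\}$ the matrix entry of
$F_h$ from $\bk$ to $\bk'$ is $\up^{L_{h+1}-R_{h+1}}$, and that of $E_h$ from
$\bk'$ to $\bk$ is $\up^{R_h-L_h}$. Fix the target word and sum over the
position, using $\sum_{L+R=m}\up^{L-R}=[m+1]$.
\end{proof}

\section{The $q$-Schur algebra of type $C$ and symmetric tensors}

We first recall the $q$-Schur algebra and its standard basis; see, e.g.,
\cite[\S3]{LW}. The Weyl group $W$ of type $C_r$ consists of the permutations
$w$ of $[1,2r]$ with $w(2r+1-k)=2r+1-w(k)$. Its simple reflections are
$s_j=(j,j+1)(2r-j,2r+1-j)$ for $j<r$ and $s_r=(r,r+1)$. We have
$\ell(ws_j)>\ell(w)$ if and only if $w(j)<w(j+1)$. The Hecke algebra $\sH$ has
a basis $\{T_w\}_{w\in W}$, and $T_j=T_{s_j}$ satisfies
$(T_j-\up^2)(T_j+1)=0$ and $T_wT_j=T_{ws_j}$ if $\ell(ws_j)>\ell(w)$. For a
nonempty subset $X$ of $W$, put
\[
\ell(X)=\max_{w\in X}\ell(w),\qquad
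\langle X\rangle=\up^{-\ell(X)}\sum_{w\in X}T_w.
\]

Extend each word $\bi\in[1,N]^r$ to length $2r$ by
$i_{2r+1-k}=\overline{i_k}$, and let $W$ act on words by
$(\bi w)_k=i_{w(k)}$. Each orbit contains exactly one word
$\bi_\la=(1^{\la_1},\dots,n^{\la_n})$, where $\la\in\N^n$ has sum $r$. The
extension of $\bi_\la$ is weakly increasing, and its stabiliser $W_\la$ is a
Young subgroup of $\langle s_1,\dots,s_{r-1}\rangle$. The \emph{$q$-Schur
algebra of type $C$} is
\[
\sS^\imath(n,r)=\End_\sH(\sT),\qquad\text{where }
\sT=\bigoplus_\la\langle W_\la\rangle\sH.
\]

The \emph{matrix} of a pair of words $(\bi,\bi')$ has $(a,p)$ entry
$\#\{k\in[1,2r]\mid i_k=a,\ i'_k=p\}$. The $W$-orbits of pairs are classified
by their matrices, which run over all $M\in\Xi$ with entry sum $2r$. Thus, if
$\ro(M)=\hla$ and $\co(M)=\widehat\mu$, then
\[
X_M=\{w\in W\mid(\bi_\la w,\bi_\mu)\text{ has matrix }M\}
\]
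is a $W_\la$-$W_\mu$ double coset. Let $[M]\in\sS^\imath(n,r)$ send the
generator $\langle W_\mu\rangle$ of the $\mu$th summand to
$\langle X_M\rangle$ in the $\la$th summand, and kill the other summands. These
elements form the standard basis of $\sS^\imath(n,r)$, normalised as in
\cite[\S3]{DW}. In particular, $[\diag\hla]$ is the projection onto the $\la$th
summand.

For $\bi$ in the orbit of $\bi_\la$, the set
$X_\bi=\{w\in W\mid\bi_\la w=\bi\}$ is a right coset of $W_\la$, and these
$\langle X_\bi\rangle$ form a basis of the $\la$th summand. We identify
\[
\Omega^{\otimes r}=\sT,\qquad\om_\bi=\langle X_\bi\rangle.
\]
Let $j\in[1,r]$. If $i_j<i_{j+1}$, then $w(j)<w(j+1)$ for all $w\in X_\bi$, and
so
\begin{equation}\label{length}
\ell(X_{\bi s_j})=\ell(X_\bi)+1.
\end{equation}
If $i_j=i_{j+1}$, then $X_\bi s_j=X_\bi$. These two remarks and the quadratic
relation give
\begin{equation}\label{Hecke}
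\om_\bi T_j=\begin{cases}
\up\,\om_{\bi s_j},&\text{if }i_j<i_{j+1};\\
\up^2\om_\bi,&\text{if }i_j=i_{j+1};\\
(\up^2-1)\om_\bi+\up\,\om_{\bi s_j},&\text{if }i_j>i_{j+1}.
\end{cases}
\end{equation}

The following observation is the source of all the multiplication formulas.

\begin{lemm}\label{columns}
If $M\in\Xi$ has columns $\mathbf m_1,\dots,\mathbf m_N$ and
$\co(M)=\widehat\mu$, then
\[
[M]\,\om_{\bi_\mu}=\om^{(\mathbf m_1)}\otimes\cdots\otimes\om^{(\mathbf m_n)}.
\]
\end{lemm}

\begin{proof}
Cut each word $\bi\in[1,N]^r$ into segments of lengths $\mu_1,\dots,\mu_n$. The
pair $(\bi,\bi_\mu)$ has matrix $M$ exactly when the $p$th segment has content
$\mathbf m_p$ for every $p\le n$. The set $X_M$ is the disjoint union of the
corresponding $X_\bi$, so
\[
[M]\,\om_{\bi_\mu}=\langle X_M\rangle
=\sum_\bi\up^{\ell(X_\bi)-\ell(X_M)}\om_\bi .
\]
Swapping adjacent letters $i_j<i_{j+1}$ within a segment lowers its value of
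$c$ by $1$ and, by \eqref{length}, raises $\ell(X_\bi)$ by $1$. Such swaps lead
from any $\bi$ to the unique word with weakly decreasing segments. Hence
$\ell(X_M)-\ell(X_\bi)$ is the sum of the values of $c$ on the segments of
$\bi$.
\end{proof}

\begin{lemm}\label{commute}
The actions of $\Ui$ and $\sH$ on $\Omega^{\otimes r}$ commute.
\end{lemm}

\begin{proof}
For $j<r$, the operator $T_j$ acts on two adjacent factors
$\Omega\otimes\Omega$. By \eqref{Hecke}, its two eigenspaces there are spanned
by the symmetric tensors and by the vectors
$\om_a\otimes\om_p-\up^{-1}\om_p\otimes\om_a$ with $a<p$. The first is a
$\Ugl$-submodule by Lemma~\ref{sym}. So is the second, since $E_h$ and $F_h$
send each of these vectors to another one or to $0$. Hence $T_j$ commutes with
$\Ugl$.

The operator $T_r$ acts on the last factor only. Since $\iota(d_a)$ is
grouplike and
\[
\Delta B_h=\wK_h^{-1}\otimes B_h+F_h\otimes1
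+G_h\otimes\iota(d_{h+1}d_h^{-1}),
\]
we may assume $r=1$. Then $T_1$ has the same matrix on each of the $n$ planes
with bases $(\om_a,\om_{\bar a})$, $a\le n$, and every $\iota(d_i)$ is a scalar
on each plane. For $h\ne n$, the indices $h,h+1$ are both $\le n$ or both $>n$,
and $B_h$ sends $(\om_h,\om_{\bar h})$ to $(\om_{h+1},\om_{\overline{h+1}})$
and kills the other planes. Finally, $B_n$ equals $\up^{-1}(T_1+1)$ on the
$n$th plane and $1$ on the others. All these operators commute with $T_1$.
\end{proof}

We thus obtain an algebra homomorphism
\[
\phi:\Ui\longrightarrow\sS^\imath(n):=\prod_{r\ge0}\sS^\imath(n,r).
\]
We write the elements of $\sS^\imath(n)$ as infinite linear combinations of the
$[M]$, $M\in\Xi$.

\section{Short and long multiplication formulas}

We now compute the products of basis elements by generators. For $M\in\Xi$,
$h\in[1,N)$ and $p\in[1,N]$, put
\[
\gamma_p(M,h)=\sum_{k<p}(m_{h+1,k}-m_{h,k}),\qquad
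M^{h,p}=M-E^\theta_{h,p}+E^\theta_{h+1,p}.
\]

\begin{lemm}\label{short}
Let $\gamma_p=\gamma_p(M,h)$, and let $\epsilon_p$ be $1$ if $h=n<p$ and $0$
otherwise. Then
\[
\phi(b_h)[M]=\sum_{p=1}^N\up^{\gamma_p-\epsilon_p}[m_{h+1,p}+1]\,[M^{h,p}]
+\delta_{h,n}\up^{\gamma_{n+1}}[M].
\]
\end{lemm}

\begin{proof}
All matrices here have the same column sums $\widehat\mu$, so it suffices to
evaluate both sides at $\om_{\bi_\mu}$. By Lemma~\ref{columns}, we must apply
$B_h=F_h+G_h+\delta_{h,n}\wK_n^{-1}$ to
$\om^{(\mathbf m_1)}\otimes\cdots\otimes\om^{(\mathbf m_n)}$. We use
\eqref{Delta} and Lemma~\ref{sym}.

The element $\wK_h^{-1}$ acts by $\up^{\gamma_{n+1}}$, which accounts for the
last term. The action of $F_h$ in the $p$th factor gives the $p$th summand, for
$p\le n$. The action of $E_{N-h}$ in the $\bar p$th factor, for $p>n$, gives
the matrix $M^{h,p}$ with coefficient
\[
\up^{\sum_{\bar p<k\le n}(m_{N-h,k}-m_{N-h+1,k})}[m_{N-h,\bar p}+1]
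=\up^{\gamma_p-\gamma_{n+1}}[m_{h+1,p}+1],
\]
because $m_{N-h,k}=m_{h+1,\bar k}$ and $m_{N-h+1,k}=m_{h,\bar k}$. Hence
$G_h=\up^{-\delta_{h,n}}E_{N-h}\wK_h^{-1}$ gives the summands with $p>n$.
\end{proof}

For $A\in\Xi^0$ and $\bj\in\Z^N$, define
\[
A(\bj)=\sum_{\la\in\N^n}\up^{\hla\cdot\bj}[A+\diag\hla]\in\sS^\imath(n),
\]
and let $\fA$ be the span of all these elements. Note that $O(\bz)=1$, and that
$A(\bj)$ depends on $\bj$ only through the sums $j_a+j_{\bar a}$. The set
\[
\mathcal B=\{A(\bj)\mid A\in\Xi^0,\ \bj\in\Z^n\}
\]
is a basis of $\fA$. Indeed, different $A$ involve disjoint sets of $[M]$, and
the characters $\la\mapsto\up^{\la\cdot\bj}$ of $\N^n$, $\bj\in\Z^n$, are
distinct and therefore linearly independent.

\begin{prop}\label{long}
Let $A=(a_{i,j})\in\Xi^0$, $\bj\in\Z^N$, $h\in[1,N)$ and
$\gamma_p=\gamma_p(A,h)$. Then
\begin{equation}\label{MFd}
\phi(d_a)A(\bj)=\up^{\ro(A)_a}A(\bj+\be_a),\qquad
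A(\bj)\phi(d_a)=\up^{\co(A)_a}A(\bj+\be_a),
\end{equation}
and
\begin{equation}\label{MFb}
\begin{aligned}
\phi(b_h)A(\bj)
={}&\sum_{p<h}\up^{\gamma_p}[a_{h+1,p}+1]\,A^{h,p}(\bj)\\
&+\up^{\gamma_h+\be_h^\theta\cdot\bj}[a_{h+1,h}+1]\,(A+E^\theta_{h+1,h})(\bj)\\
&+\up^{\gamma_{h+1}-\be^\theta_{h+1}\cdot\bj}\,
\frac{(A-E^\theta_{h,h+1})(\bj-\al_h)-(A-E^\theta_{h,h+1})(\bj-\be_h-\be_{h+1})}
{\up-\up^{-1}}\\
&+\sum_{p>h+1}\up^{\gamma_p-\delta_{h,n}}[a_{h+1,p}+1]\,A^{h,p}(\bj-\al_h)
+\delta_{h,n}\up^{\gamma_{n+1}}A(\bj-\be_n).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
The element $K_aK_{\bar a}$ acts on the $\la$th summand of $\sT$ by
$\up^{\hla_a}$. This gives \eqref{MFd}.

For \eqref{MFb}, apply Lemma~\ref{short} to $M=A+\diag\nu$, multiply by
$\up^{\nu\cdot\bj}$, and sum over all $\nu=\hla$. The difference
$\gamma_p(M,h)-\gamma_p$ is $0$ for $p\le h$, is $-\nu_h$ for $p=h+1$, and is
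$-\nu\cdot\al_h$ for $p>h+1$. This gives the first and last lines at once. The
terms with $p=h$ give the second line, on summing over the new diagonal
$\nu-\be^\theta_h$. For $p=h+1$, the new diagonal is
$\nu'=\nu+\be^\theta_{h+1}$, and $\nu'_h=\nu_h+\delta_{h,n}$. So the coefficient
of $[A-E^\theta_{h,h+1}+\diag\nu']$ is
\[
\up^{\nu\cdot\bj+\gamma_{h+1}-\nu_h-\delta_{h,n}}[\nu_{h+1}+1]
=\up^{\gamma_{h+1}-\be^\theta_{h+1}\cdot\bj}\,
\up^{\nu'\cdot\bj-\nu'_h}[\nu'_{h+1}].
\]
The right hand side vanishes if $\nu'_{h+1}=0$, so we may let $\nu'$ run over
all $\hla$. Expanding $[\nu'_{h+1}]$ gives the third line.
\end{proof}

\section{A triangular relation in top degree}

Define the \emph{degree} of $A\in\Xi^0$ by
\[
\|A\|=\sum_{i>j}(i-j)a_{i,j}=\sum_{i<j}(j-i)a_{i,j},
\]
and let $\fA_k$ be the span of the $A(\bj)$ with $\|A\|\le k$. The matrices in
the first two lines of \eqref{MFb} have degree $\|A\|+1$, and the others have
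degree at most $\|A\|$. Hence
\begin{equation}\label{filt}
\phi(b_h)\fA_k\subseteq\fA_{k+1}.
\end{equation}
Picture $A$ as having $a_{i,j}$ counters in the cell $(i,j)$ for $i>j$, with an
unlimited supply in each diagonal cell. The first two lines of \eqref{MFb} then
give the following rule, which is the same for all $h$.

\begin{quote}
Modulo $\fA_{\|A\|}$, the product $\phi(b_h)A(\bz)$ is a sum over the columns
$p\le h$ with a counter in $(h,p)$. The $p$th term moves one counter from
$(h,p)$ down to $(h+1,p)$, with weight $\up^{\gamma_p(A,h)}[a_{h+1,p}+1]$.
\end{quote}

For $i>j$, let $\sigma_{i,j}(A)=\sum_{k\ge i,\,p\le j}a_{k,p}$. These numbers
determine $A$, so the conditions $\sigma_{i,j}(C)\le\sigma_{i,j}(A)$, for all
$i>j$, define a partial order $C\preccurlyeq A$ on $\Xi^0$. A move by $b_h$ in
column $p$ raises $\sigma_{i,j}$ by $1$ if $h=i-1$ and $p\le j$, and otherwise
leaves it unchanged.

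For $A\in\Xi^0$, define
\begin{equation}\label{uA}
u_A=u_2u_3\cdots u_N\in\Ui,\qquad\text{where }
u_i=\prod_{j=1}^{i-1}
\Big(b_{i-1}^{(a_{i,j})}\cdots b_{j+1}^{(a_{i,j})}b_j^{(a_{i,j})}\Big)
\end{equation}
and $j$ increases from left to right. Up to a scalar, $u_A$ is a word of length
$\|A\|$. We label its factor $b_h^{(a_{i,j})}$ by $(i,h,j)$, where $j\le h<i$.

\begin{prop}\label{TR}
Modulo $\fA_{\|A\|-1}$, the element $\phi(u_A)$ equals $A(\bz)$ plus a linear
combination of elements $C(\bz)$ with $\|C\|=\|A\|$ and $C\prec A$.
\end{prop}

\begin{proof}
Apply the letters of $u_A$ to $1=O(\bz)$, from right to left. By \eqref{filt}
and the rule, the result modulo $\fA_{\|A\|-1}$ is a weighted sum over
sequences of moves. Call a sequence \emph{standard} if every factor $(i,h,j)$
makes all its moves in column $j$. The standard sequence carries $a_{i,j}$
counters from $(j,j)$ to $(i,j)$, for one pair $(i,j)$ after another, and so
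ends at $A$. While the factor $(i,h,j)$ acts, rows $h$ and $h+1$ are empty to
the left of column $j$, and the cell $(h+1,j)$ starts empty. So the weights of
its moves are $[1],[2],\dots,[a_{i,j}]$, which cancel the denominator of the
divided power. Thus the standard sequence contributes $A(\bz)$.

Now take any sequence, ending at $C$, and let $C_i$ be its position just after
$u_i$ has acted. No letter $b_{i-1}$ acts later. Hence
\begin{equation}\label{star}
\sigma_{i,j}(C)=\sigma_{i,j}(C_i)\le\sigma_{h+1,j}(C_i)
\qquad\text{for }j\le h<i.
\end{equation}
For the standard sequence, the right hand side equals $\sigma_{i,j}(A)$. For
$h=j$, it is the number of letters $b_j$ in $u_i\cdots u_N$, whatever the
sequence. Therefore $C\preccurlyeq A$.

Suppose the sequence first departs from the standard one at a letter of the
factor $(i,h,j)$. Row $h$ is then empty to the left of column $j$, so this move
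is in a column $p>j$ and does not raise $\sigma_{h+1,j}$. In the standard
sequence, this letter and all the remaining letters $b_h$ of $u_i$ do raise
$\sigma_{h+1,j}$. So the right hand side of \eqref{star} is less than
$\sigma_{i,j}(A)$, and $C\ne A$.
\end{proof}

\section{The BLM type realisation of $\Ui$}

We can now prove the theorem of Du and Wu. For $A\in\Xi^0$ and $\bj\in\Z^n$,
let
\[
\fm^{A,\bj}=O(\bj)\prod_{(i,h,j)}(a_{i,j}E^\theta_{h+1,h})(\bz),
\]
with the factors ordered as in \eqref{uA}.

\begin{theo}[{\cite[Thms.~7.2, 7.3]{DW}}]\label{main}
The homomorphism $\phi:\Ui\to\sS^\imath(n)$ satisfies
\[
d_a^{\pm1}\mapsto O(\pm\be_a),\quad e_i\mapsto E^\theta_{i,i+1}(\bz),\quad
f_i\mapsto E^\theta_{i+1,i}(\bz),\quad
t\mapsto E^\theta_{n,n+1}(\bz)+O(-\be_n).
\]
It is injective, and its image is $\fA$. Under this identification, $\Ui$ has
the two bases
\[
\mathcal B=\{A(\bj)\mid A\in\Xi^0,\ \bj\in\Z^n\},\qquad
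\mathcal M=\{\fm^{A,\bj}\mid A\in\Xi^0,\ \bj\in\Z^n\},
\]
and is presented by the basis $\mathcal B$ and the multiplication formulas
\eqref{MFd} and \eqref{MFb}.
\end{theo}

\begin{proof}
The images of the generators are the case $A=O$, $\bj=\bz$ of
Proposition~\ref{long}. We saw in \S4 that $\mathcal B$ is a basis of $\fA$. It
remains to determine the image and kernel of $\phi$ and to treat $\mathcal M$.

Let $P$ be the Laurent polynomial ring in $n$ variables over $\Q(\up)$. It acts
on $\Ui$ and on $\fA$ through left multiplication by $d_1,\dots,d_n$ and their
images. By \eqref{MFd}, $\fA_k$ is a free $P$-module on the $A(\bz)$ with
$\|A\|\le k$. Let $U_k$ be the $P$-span of the words of length at most $k$ in
the $b_h$, with $U_{-1}=0$. By (R1), $\Ui=\bigcup_kU_k$ and
$U_kU_l\subseteq U_{k+l}$.

\emph{The image.} By \eqref{filt}, $\phi(U_k)\subseteq\fA_k$. By
Proposition~\ref{TR}, the $\phi(u_A)$ with $\|A\|=k$ give a $P$-basis of
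$\fA_k/\fA_{k-1}$. By induction, $\phi(U_k)=\fA_k$ for all $k$. So the image is
$\fA$, and $\fA_k\fA_l\subseteq\fA_{k+l}$.

\emph{The kernel.} Let $\mathbf f=\bigoplus_k\mathbf f_k$ be the algebra with
$N-1$ generators subject to the Serre relations, graded by word length. By the
PBW theorem \cite[4.21, 8.24]{Ja}, $\dim\mathbf f_k$ is the number of multisets
of positive roots of type $A_{N-1}$ whose heights add up to $k$. These roots
are the $\be_j-\be_i$ with $j<i$, of height $i-j$. Hence
$\dim\mathbf f_k=\#\{A\in\Xi^0\mid\|A\|=k\}$. The right hand sides of (R2) and
(R3) have smaller word length than the left hand sides, so we have surjections
of $P$-modules
\[
P\otimes\mathbf f_k\longrightarrow U_k/U_{k-1}
\overset{\phi}{\longrightarrow}\fA_k/\fA_{k-1}.
\]
The two ends are free of the same finite rank over the commutative ring $P$, so
the composite is bijective. Thus the second map is injective for every $k$, and
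so is $\phi$.

\emph{The basis $\mathcal M$.} For the word $b_h^m$ there is only one sequence
of moves, so $\phi(b_h^{(m)})\equiv(mE^\theta_{h+1,h})(\bz)$ modulo
$\fA_{m-1}$. Since $\fA_k\fA_l\subseteq\fA_{k+l}$, it follows that
\begin{equation}\label{mA}
\fm^{A,\bz}\equiv\phi(u_A)\pmod{\fA_{\|A\|-1}}.
\end{equation}
Hence the $\fm^{A,\bz}$ form a $P$-basis of $\fA$. As
$O(\bj)=\phi(d_1^{j_1}\cdots d_n^{j_n})$, this says that $\mathcal M$ is a
basis of $\fA$ over $\Q(\up)$.
\end{proof}

\begin{remark}
(1) Formula \eqref{MFb} contains the three formulas (2)--(4) of
\cite[Thm.~7.3]{DW}. In the notation used there,
\[
\beta'_p(A,h)=\gamma_p+a_{h+1,p},\qquad
\overline{[\![m+1]\!]}=\up^{-m}[m+1],\qquad
\beta_p(A,i)=\beta'_{\bar p}(A,N-i).
\]
Recall also that $\be_a$ and $\be_{\bar a}$ are interchangeable in the argument
of $A(\bj)$. The case $h<n$ is their formula (3) for $f_h$. The case $h=N-i>n$,
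with $p$ replaced by $\bar p$, is their formula (2) for $e_i$. For $h=n$, the
shift by $\al_n$ has no effect, and subtracting
$\phi(d_n^{-1})A(\bj)=\up^{-\ro(A)_n}A(\bj-\be_n)$ gives their formula (4) for
$g=t-d_n^{-1}$, with $c_A=\up^{\gamma_{n+1}}-\up^{-\ro(A)_n}$.

(2) The injectivity of $\iota$ was not used. It follows from the theorem, since
the action on tensor spaces factors through $\iota$.
\end{remark}

Finally, the triangular relation in top degree also suffices for the integral
application in \cite[\S8]{DW}. Identify $\Ui$ with $\fA$ and let
$\sZ=\Z[\up,\up^{-1}]$. The integral $q$-Schur algebra $\sS^\imath_\sZ(n,r)$ is
the $\sZ$-span of the $[M]$ in $\sS^\imath(n,r)$. Let $U^\imath_\sZ(n)$ be the
$\sZ$-subalgebra of $\Ui$ generated by all
\[
(mE^\theta_{h+1,h})(\bz),\qquad d_a,\qquad
\begin{bmatrix}d_a;0\\ m\end{bmatrix}
=\prod_{s=1}^m\frac{d_a\up^{1-s}-d_a^{-1}\up^{s-1}}{\up^s-\up^{-s}}.
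\]
For $h\ne n$, row $h$ of $mE^\theta_{h+1,h}$ is zero, so \eqref{MFb} shows that
the first of these is the divided power $b_h^{(m)}$.

\begin{coro}
The projection onto the $r$th component maps $U^\imath_\sZ(n)$ onto
$\sS^\imath_\sZ(n,r)$.
\end{coro}

\begin{proof}
The generators are mapped into $\sS^\imath_\sZ(n,r)$. Let $M\in\Xi$ have entry
sum $2r$, off-diagonal part $A$ and $\co(M)=\widehat\mu$. The element
$\prod_{a=1}^n\left[\begin{smallmatrix}d_a;0\\ \mu_a\end{smallmatrix}\right]$
acts on the $\la$th summand of $\sT$ by a product of Gaussian binomial
coefficients, equal to $\delta_{\la,\mu}$. So the image contains
$\fm^{A,\bz}[\diag\widehat\mu]$. By \eqref{mA} and Proposition~\ref{TR}, this
is $[M]$ plus a linear combination of elements $[M']$ whose off-diagonal part
has smaller degree than $A$, or has the same degree and is $\prec A$. The
coefficients lie in $\sZ$, because the element lies in $\sS^\imath_\sZ(n,r)$.
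By induction, every $[M]$ is in the image.
\end{proof}

\end{document}
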